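\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\DS}{\textsc{Dominating Set}}
\newcommand{\TDS}{\textsc{Total Dominating Set}}
\newcommand{\SDS}{\textsc{Semitotal Dominating Set}}
\newcommand{\PP}{\mathsf{P}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\Free}{\mathit{Free}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\pt}{\mathrel{\triangleright}}

\title{Domination, Semitotal Domination and Total Domination:\\ No complexity dichotomy for finitely many forbidden induced subgraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
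A class of graphs is finitely defined if it is obtained by forbidding finitely many induced subgraphs. When a single graph is forbidden, \DS, \SDS{} and \TDS{} are known to be either all in $\PP$ or all $\NP$-complete.

In this paper, we show that both the dichotomy and the agreement between the three problems fail for finitely defined classes. Assuming $\PP\neq\NP$, there is a finitely defined class on which \DS{} is neither in $\PP$ nor $\NP$-hard. In fact, each of the $27$ ways of declaring the three problems polynomial, $\NP$-intermediate or $\NP$-complete is realised by a finitely defined class. This answers two questions of Galby, Munaro and Ries.

Moreover, under the same assumption, each of the three problems has infinitely many inequivalent complexities on finitely defined classes and infinitely many boundary classes, and it is undecidable whether a given finite set of forbidden induced subgraphs makes it polynomial.
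\end{abstract}

\section{Introduction}

A set $D$ of vertices of a graph $G$ is \emph{dominating} if every vertex outside $D$ has a neighbour in $D$. It is \emph{total dominating} if every vertex of $G$ has a neighbour in $D$. Goddard, Henning and McPillan \cite{GHM14} introduced an intermediate notion: a dominating set $D$ is \emph{semitotal} if each $v\in D$ has a \emph{witness}, that is, another vertex of $D$ at distance at most two from $v$. The minimum sizes of a dominating, a semitotal dominating and a total dominating set satisfy
$$\gamma(G)\le\gamma_{t2}(G)\le\gamma_t(G).$$
The problems of deciding whether these numbers are at most a given integer are \DS, \SDS{} and \TDS. We refer to them as \emph{the three problems}.

All three are $\NP$-complete, and much work has gone into finding the graph classes on which they become easy. For a set of graphs $Z$, let $\Free(Z)$ be the class of graphs with no induced subgraph isomorphic to a member of $Z$. A class is \emph{finitely defined} if it equals $\Free(Z)$ for a finite $Z$, and \emph{monogenic} if $Z$ can be taken to have one element. Korobitsin \cite{Kor92} proved that \DS{} is polynomial on $\Free(\{H\})$ if $H$ is an induced subgraph of some $P_4+tK_1$, and $\NP$-complete otherwise. Galby, Munaro and Ries \cite{GMR} obtained the same dichotomy for the other two problems.

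The natural goal is to extend this classification to all finitely defined classes. With this aim, Alekseev, Korobitsyn and Lozin \cite{AKL04} studied the \emph{boundary classes} for \DS: a finitely defined class is intractable exactly when it contains one of them. They found three such classes. Malyshev \cite{Mal16a} found a fourth, and he proved a dichotomy for all sets of forbidden graphs on at most five vertices \cite{Mal16b}. Two related classifications suggest that the goal is attainable. If finitely many graphs are forbidden as subgraphs, rather than as induced subgraphs, then \DS{} is either polynomial or $\NP$-complete (see \cite{JMO25}). Moreover, for \textsc{Independent Set}, a simple test on a finite set $Z$ decides whether the problem on $\Free(Z)$ is $\NP$-complete or solvable in quasi-polynomial time \cite{Ale03,GLM24}.

A second goal is to understand how the three problems are related. They are known to differ on chordal bipartite graphs, where only \TDS{} is polynomial \cite{DMK90,HP17,MB87}. Galby, Munaro and Ries \cite{GMR} asked two questions about hereditary classes. Can \SDS{} be polynomial on such a class while \TDS{} is $\NP$-hard? Is \SDS{} polynomial on every such class on which \DS{} is?

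We show that there is no dichotomy for finitely defined classes, and that the complexities of the three problems are independent of each other. Call a problem in $\NP$ \emph{$\NP$-intermediate} if it is not in $\PP$ and is not $\NP$-hard, even under polynomial-time Turing reductions.

\begin{theorem}\label{main}
Assume $\PP\ne\NP$. Assign to each of \DS, \SDS{} and \TDS{} one of the statuses ``in $\PP$'', ``$\NP$-intermediate'' and ``$\NP$-complete'', in any way. Then there is a finite set of graphs $Z$ such that each of the three problems has its assigned status on $\Free(Z)$.
\end{theorem}

In particular, the first question above has a positive answer and the second a negative one. Our other result rules out several weaker forms of classification.

\begin{theorem}\label{second}
Assume $\PP\ne\NP$ and let $\Pi$ be one of the three problems.
\begin{enumerate}[label=(\alph*)]
\item There are infinitely many finitely defined classes such that the restrictions of $\Pi$ to them are pairwise inequivalent under polynomial-time Turing reductions.
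\item The collection of finite sets $Z$ such that $\Pi$ is in $\PP$ on $\Free(Z)$ is $\Sigma^0_2$-complete. In particular, neither this collection nor its complement is recursively enumerable.
\item There are infinitely many boundary classes for $\Pi$.
\end{enumerate}
\end{theorem}

The existence of $\NP$-intermediate problems is Ladner's theorem \cite{Lad75}, and we use his method of delayed diagonalisation. Kun and Ne\v{s}et\v{r}il \cite{KN08} showed that colouring problems described by finitely many forbidden induced coloured patterns have no dichotomy. There the patterns define the problem, whereas here the problem is fixed and only its inputs are restricted. Finitely many forbidden induced subgraphs were used to encode tilings by Braunfeld \cite{Bra19}, who proved that the joint embedding property is undecidable. We are not aware of an earlier example of a classical graph problem that is $\NP$-intermediate on a finitely defined class.

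The main obstacle is heredity. A graph that encodes a computation typically contains large grids, and one expects domination to be $\NP$-hard on its induced subgraphs whatever is being computed. We avoid this by storing the computation in the \emph{non-edges} of a dense part of the graph, where it has little effect on domination. The hard part of an instance is carried by short paths attached to the dense part. This is a variant of the usual encoding of \textsc{Vertex Cover} by split graphs (see \cite{Ale03,Ber84}). The short paths join up into long threads, and a thread cannot be completed unless it records a correct computation of a given machine. Thus deleting vertices to escape the control of the machine also destroys the thread.

In Section~\ref{classes}, we associate a finitely defined class with each counter machine and each of the three problems. In Section~\ref{easy}, we prove that the class is easy if the machine allows only finitely many threads. Here we use the algorithms for graphs of bounded mim-width, including the one for \SDS{} from \cite{GMR}. In Section~\ref{hard}, we prove that the class is hard if the machine allows threads with any sufficiently large number of steps. The three problems are separated by the lengths of the short paths modulo $3$, $4$ and $5$ (see Table~\ref{tab}). In Section~\ref{nodich}, we deduce Theorems~\ref{main} and~\ref{second}.

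\begin{table}[h]
\centering
\begin{tabular}{llll}
Graph class & $\gamma$ & $\gamma_{t2}$ & $\gamma_t$\\ \hline
$(P_4+tK_1)$-free & $\PP$ \cite{Kor92} & $\PP$ \cite{GMR} & $\PP$ \cite{GMR}\\
chordal bipartite & $\NP$-c \cite{MB87} & $\NP$-c \cite{HP17} & $\PP$ \cite{DMK90}\\
classes of Section~\ref{classes} with $\ell=40$ & any & $\PP$ & $\PP$\\
classes of Section~\ref{classes} with $\ell=36$ & $\PP$ & any & $\PP$\\
classes of Section~\ref{classes} with $\ell=45$ & $\PP$ & $\PP$ & any
\end{tabular}
\caption{Complexity of the three problems. ``Any'' means that the problem is in $\PP$, $\NP$-intermediate or $\NP$-complete, depending on the choice of the machine.}
\label{tab}
\end{table}

\section{Preliminaries}\label{prel}

Graphs are finite and simple. Two vertex sets are \emph{anticomplete} if no edge joins them, and $\beta(G)$ is the minimum size of a vertex cover of $G$. If $G$ has an isolated vertex, we set $\gamma_t(G)=\gamma_{t2}(G)=\infty$. If $\Pi$ is one of the three problems, $\gamma_\Pi$ denotes the corresponding parameter. The restriction of $\Pi$ to a class $\C$ is the language
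$$\Pi[\C]=\{(G,k): G\in\C,\ \gamma_\Pi(G)\le k\}.$$
Membership in a finitely defined class can be tested in polynomial time, so $\Pi[\C]\in\NP$ for such a class.

\medskip
\textbf{Mim-width.} A \emph{semi-induced matching} of size $k$ consists of distinct vertices $a_1,b_1,\dots,a_k,b_k$ such that $a_i$ is adjacent to $b_j$ if and only if $i=j$. A \emph{decomposition tree} of $G$ is a subcubic tree whose leaves are identified with the vertices of $G$. Each edge of the tree splits $V(G)$ into two sides. The \emph{mim-width} of the tree \cite{Vat12} is the largest size of a semi-induced matching with all the $a_i$ on one side and all the $b_i$ on the other side of such a split.

\begin{theorem}[\cite{BV13,BTV13} for $\gamma$ and $\gamma_t$, \cite{GMR} for $\gamma_{t2}$]\label{mim}
For each fixed $w$, the three problems can be solved in polynomial time on graphs given with a decomposition tree of mim-width at most $w$.
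\end{theorem}

We use it in the following form.

\begin{lemma}\label{width}
For each fixed $w$, the three problems can be solved in polynomial time on graphs $G$ given with a set $S\subseteq V(G)$ such that $G[S]$ has no semi-induced matching of size $9$ and $G-E(G[S])$ has tree-width at most $w$.
\end{lemma}

\begin{proof}
Compute a tree decomposition of $G^-=G-E(G[S])$ of width at most $w$ \cite{Bod96}. By duplicating bags and pruning, we obtain a subcubic tree whose leaves correspond to the vertices of $G$, with each vertex lying in the bag of its own leaf, and in which every edge of $G^-$ crossing the split of a tree edge has an end in the two bags of that tree edge. Hence a semi-induced matching across a split has at most $w+1$ edges in $G^-$. It also has at most $8$ edges in $G[S]$. So the tree has mim-width at most $w+9$, and Theorem~\ref{mim} applies.
\end{proof}

\textbf{Subdivisions.} The \emph{period} $p_\Pi$ of $\Pi$ is $3$ for \DS, $4$ for \TDS{} and $5$ for \SDS. The following lemma is folklore for $\gamma$ and is due to Galby, Munaro and Ries \cite{GMR} for $\gamma_t$ and $\gamma_{t2}$.

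\begin{lemma}\label{subd}
Let $xy$ be an edge of $G$ such that $x$ has degree at least $2$, and let $G'$ be obtained by subdividing $xy$ with $p_\Pi$ new vertices. Then $\gamma_\Pi(G')=\gamma_\Pi(G)+1$ if $\Pi$ is \DS, and $\gamma_\Pi(G')=\gamma_\Pi(G)+2$ for the other two problems.
\end{lemma}

The degree assumption does not appear in \cite{GMR}, but it is needed in the semitotal case, since $\gamma_{t2}(P_2)=2$ and $\gamma_{t2}(P_7)=3$. We therefore include the argument for that case.

\begin{proof}[Proof for $\gamma_{t2}$]
Let $xw_1\cdots w_5y$ be the new path, and let $D$ be a semitotal dominating set of $G$. If $D$ contains both or neither of $x$ and $y$, add $w_2,w_4$. Otherwise, say $x\in D$ (this step is symmetric). Add $w_2,w_5$ if $y$ has a neighbour in $D\setminus\{x\}$, and add $w_3,w_5$ if not. In each case we get a semitotal dominating set of $G'$.

Conversely, let $D'$ be a semitotal dominating set of $G'$, and put $W=D'\cap\{w_1,\dots,w_5\}$ and $D=D'\setminus W$. Dominating $w_2,w_3,w_4$ and providing witnesses forces $|W|\ge2$. Only vertices equal or adjacent to $x$ or $y$ can have a witness in $W$. If $|W|\ge3$, add $y$ to $D$ when $x\in D$, and add $x$ otherwise. The result is a semitotal dominating set of $G$. Indeed, if it does not contain $y$, then $x$ has a witness because $D$ dominates a neighbour of $x$ other than $y$.

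If $|W|=2$, then up to symmetry $W$ is one of $\{w_1,w_3\}$, $\{w_2,w_3\}$, $\{w_1,w_4\}$ and $\{w_2,w_4\}$, and $D$ itself is a semitotal dominating set of $G$. In the first three cases $y\in D$, so $y$ dominates $x$ and is a witness for every other vertex that had a witness in $W$. The vertex $y$ keeps its witness in the first two cases, and inherits that of $w_1$ in the third. In the last case, $D$ dominates $x$ and $y$ in $G'$, and only these two vertices can lose a witness. If one of them is in $D$, a vertex of $D$ dominating the other in $G'$ is a new witness for it.
\end{proof}

\textbf{Counter machines.} A \emph{machine} $M$ has two counters, a finite set of states $Q$ and a start state $q_0$. Each state is declared \emph{open} or \emph{closed}. A \emph{type} is a triple $\tau=(q,z_1,z_2)\in Q\times\{0,+\}^2$, recording a state and whether each counter is zero or positive. For each type $\tau$, the machine specifies a next state $\nu(\tau)\ne q_0$ and increments $\Delta_1(\tau),\Delta_2(\tau)\in\{-1,0,1\}$, where $\Delta_j(\tau)\ge0$ if $z_j=0$.

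The machine starts at time $0$ in state $q_0$ with both counters zero, and runs forever. We write $\tau(t)$ for its type and $c_1(t),c_2(t)$ for its counters at time $t$. We regard the clock as an additional counter, by setting $c_0(t)=t$ and $\Delta_0(\tau)=1$. Note that $0\le c_j(t)\le t$ for $j\in\{0,1,2\}$. A time is \emph{open} or \emph{closed} according to the state at that time. The machine is \emph{eventually open} if all but finitely many times are open, and \emph{eventually closed} if all but finitely many times are closed.

\section{The classes}\label{classes}

This section and the next two are devoted to the following unconditional result.

\begin{theorem}\label{core}
There is an algorithm that, given a machine $M$ and one of the three problems $\Pi$, outputs a finite set of graphs $Z(M,\Pi)$ such that the class $\C=\Free(Z(M,\Pi))$ has the following properties.
\begin{enumerate}[label=(\roman*)]
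\item The two problems other than $\Pi$ are in $\PP$ on $\C$.
\item If $M$ is eventually closed, then $\Pi[\C]\in\PP$.
\item If $M$ is eventually open, then $\Pi[\C]$ is $\NP$-complete.
\end{enumerate}
\end{theorem}

Fix $M$ and $\Pi$. A \emph{label} is either the symbol $*$ or a pair $(\tau,i)$, where $\tau$ is a type and $1\le i\le7$. We define a relation $\to$ on labels by the following rules:
\begin{itemize}
\item $(\tau,i)\to(\tau,i+1)$ for $1\le i\le6$;
\item $(\tau,7)\to(\tau',1)$ if the state of $\tau'$ is $\nu(\tau)$;
\item $*\to(\tau,1)$ if the state of $\tau$ is $q_0$;
\item $(\tau,7)\to *$ if the state of $\tau$ is open.
\end{itemize}
Observe that $a\to b$ and $b\to a$ never hold together.

Let $\ell$ be $40$, $45$ or $36$ according as $p_\Pi$ is $3$, $4$ or $5$. Then $\ell\equiv1\pmod{p_\Pi}$, and $\ell$ is divisible by the other two periods. Give the labels pairwise distinct \emph{sizes}, all of which are positive integers congruent to $\ell$ modulo $60$. Any such choice will do. Let $\Lambda$ be the largest size.

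A \emph{marked graph} is a pair $(G,S)$ with $S\subseteq V(G)$. A \emph{link} is a path of $G$ that has both ends in $S$, at least one inner vertex, and no inner vertex in $S$. Its \emph{size} is its number of inner vertices, and its two ends are said to be \emph{linked}. We impose three groups of conditions. The first says that $S$ is dense and the rest of the graph is sparse.

\begin{enumerate}[label=(A\arabic*)]
\item\label{A1} Every vertex outside $S$ has degree at most $2$, and $G-S$ contains no path on $\Lambda+1$ vertices.
\item\label{A2} Every link has the size of some label. The ends of a link are non-adjacent, and no two links have the same pair of ends.
\item\label{A3} $G[S]$ has no independent set of size $9$.
\item\label{A4} There are no distinct $a_1,b_1,\dots,a_9,b_9\in S$ such that $a_i$ and $b_i$ are adjacent or linked for every $i$, while $a_i$ and $b_j$ are non-adjacent whenever $i\ne j$.
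\end{enumerate}

By \ref{A2}, the links form the edges of a simple graph $R$ on $S$, called the \emph{link graph}, and each link has a label, determined by its size. A link with label $*$ is a \emph{$*$-link}, and the other links are \emph{ordinary}. The second group of conditions fixes the shape of $R$.

\begin{enumerate}[label=(B\arabic*)]
\item\label{B1} No three $*$-links form a path or a cycle in $R$.
\item\label{B2} Each end of an ordinary link has degree at most $2$ in $R$.
\item\label{B3} If an ordinary link with label $b$ meets another link with label $a$ at one end, and another link with label $c$ at its other end, then $a\to b\to c$ or $c\to b\to a$.
\end{enumerate}

A \emph{cell} of type $\tau$ is a path $X=x_0x_1\cdots x_7$ in $R$ such that $x_{i-1}x_i$ has label $(\tau,i)$ for each $i$. It is \emph{initial} if the state of $\tau$ is $q_0$, and \emph{terminal} if $x_7$ is an end of a $*$-link. A cell $Y=y_0\cdots y_7$ \emph{follows} $X$ if $y_0=x_7$. For $j\in\{0,1,2\}$, we write
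$$X\pt_j Y\quad\text{if $x_{3+j}$ and $y_1$ are non-adjacent in $G$.}$$
A cell is meant to represent a time, and $X\pt_jY$ is meant to say that the value of counter $j$ at time $X$ is the number $Y$. In the last group of conditions, cells need not be distinct unless this is stated.

\begin{enumerate}[label=(C\arabic*)]
\item\label{C1} If $X$ and $Y$ are initial, then $X\pt_jY$ for each $j\in\{0,1,2\}$.
\item\label{C2} Let $j\in\{0,1,2\}$, let $X$ have type $\tau$, let $X'$ follow $X$, and suppose $X\pt_jY$. Then $X'\pt_jY'$ for every cell $Y'$ such that $Y'$ follows $Y$ (if $\Delta_j(\tau)=1$), $Y'=Y$ (if $\Delta_j(\tau)=0$), or $Y$ follows $Y'$ (if $\Delta_j(\tau)=-1$).
\item\label{C3} Let $j\in\{1,2\}$, let $X$ have type $(q,z_1,z_2)$, and suppose $X\pt_jY$. Then $z_j=0$ if and only if $Y$ is initial.
\item\label{C4} If $X$ and $Y$ are distinct terminal cells, then $X\pt_0Y$ does not hold.
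\end{enumerate}

A marked graph is \emph{legal} if it satisfies all these conditions. The \emph{restriction} of $(G,S)$ to a set $W\subseteq V(G)$ is $(G[W],S\cap W)$. Put $\kappa=28(\Lambda+2)$.

\begin{observation}\label{local}
Every restriction of a legal marked graph is legal. Every illegal marked graph has an illegal restriction with at most $\kappa$ vertices.
\end{observation}

\begin{proof}
Each condition forbids a configuration described by certain vertices and links, and by adjacencies and non-adjacencies between them. No condition requires a vertex or a link to exist. The links of a restriction are exactly the links of $(G,S)$ contained in it, so a violation in a restriction is a violation in $(G,S)$.

A violation of \ref{A1} involves at most $\Lambda+1$ vertices. If \ref{A1} holds, then every link has at most $\Lambda+2$ vertices, and the largest forbidden configuration consists of the four cells in \ref{C2}, which have at most $28$ links.
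\end{proof}

\begin{definition}
$Z(M,\Pi)$ is the set of graphs $H$ on at most $36\kappa$ vertices, up to isomorphism, such that $(H,S)$ is illegal for every $S\subseteq V(H)$. We put $\C=\Free(Z(M,\Pi))$.
\end{definition}

The set $Z(M,\Pi)$ can be computed by exhaustive search. By Observation~\ref{local}, every graph that admits a legal marking belongs to $\C$. The next lemma gives a converse, up to a bounded number of vertices.

\begin{lemma}\label{clean}
Let $G\in\C$ and let $S$ be the set of vertices of degree at least $3$ in $G$. In polynomial time we can find a set $E_0\subseteq V(G)\setminus S$ of at most $24\kappa$ vertices such that $(G-E_0,S)$ is legal.
\end{lemma}

\begin{proof}
Call a set $W$ of at most $\kappa$ vertices a \emph{defect} if the restriction of $(G,S)$ to $W$ is illegal. Start with $E_0=\varnothing$. While there is a defect $W$ disjoint from $E_0$, add to $E_0$ the vertices of $W\setminus S$ and all their neighbours outside $S$. Each round takes polynomial time and adds at most $3\kappa$ vertices. When the procedure stops, $(G-E_0,S)$ is legal by Observation~\ref{local}. So it is enough to show that there are at most eight rounds.

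Suppose, to the contrary, that defects $W_1,\dots,W_9$ are selected. The sets $W_i\setminus S$ are pairwise disjoint and anticomplete (they may be empty). Let $U$ consist of $W_1\cup\dots\cup W_9$ together with three neighbours of each of its vertices in $S$. Since $|U|\le36\kappa$ and $G\in\C$, there is a set $S'$ such that $(G[U],S')$ is legal. Every vertex of $W_i\cap S$ has degree at least $3$ in $G[U]$, so it belongs to $S'$ by \ref{A1}. By \ref{A3}, the set $S'$ cannot meet all nine sets $W_i\setminus S$. Hence $W_i\cap S'=W_i\cap S$ for some $i$. Then the restriction of $(G,S)$ to $W_i$ is also a restriction of $(G[U],S')$, and so it is legal, a contradiction.
\end{proof}

\section{The polynomial cases}\label{easy}

Let $(G,S)$ be a legal marked graph with link graph $R$. By \ref{B2}, the ordinary links form vertex-disjoint paths and cycles in $R$. A \emph{thread} is a maximal path of ordinary links each of whose two ends is incident with a $*$-link. We first show that every thread records a computation of $M$, and that no two threads stop at the same time.

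\begin{lemma}\label{threads}
The number of threads of a legal marked graph is at most the number of open times of $M$.
\end{lemma}

\begin{proof}
Let $a_1,\dots,a_k$ be the labels along a thread, and put $a_0=a_{k+1}=*$. By \ref{B3}, for $1\le i\le k$ we have $a_{i-1}\to a_i\to a_{i+1}$ or $a_{i+1}\to a_i\to a_{i-1}$. Since $\to$ is antisymmetric, the same alternative holds for all $i$. After possibly reversing the thread, we therefore have
$$*\to a_1\to\dots\to a_k\to *.$$
By the definition of $\to$, the thread is a sequence of cells $X_0,\dots,X_t$, each following the previous one. The cell $X_0$ is initial, and $X_t$ is terminal and has an open state. If $X_i$ has type $\tau$ and $i<t$, then $X_{i+1}$ has state $\nu(\tau)$. In particular, $X_0$ is the only initial cell of the thread. We call $t$ the \emph{duration} of the thread.

We claim that, for $0\le i\le t$, the cell $X_i$ has the state of $M$ at time $i$, and
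$$X_i\pt_jX_{c_j(i)}\qquad\text{for each } j\in\{0,1,2\}.$$
For $i=0$ this follows from \ref{C1}. Suppose it holds for some $i<t$. Since $X_{c_j(i)}$ is initial exactly when $c_j(i)=0$, condition \ref{C3} shows that $X_i$ has type $\tau(i)$. Hence $X_{i+1}$ has the correct state. Moreover, $c_j(i+1)=c_j(i)+\Delta_j(\tau(i))$ lies between $0$ and $i+1$, so the cell $X_{c_j(i+1)}$ exists, and \ref{C2} gives $X_{i+1}\pt_jX_{c_j(i+1)}$. This proves the claim. It follows that the duration of every thread is an open time.

Finally, suppose that two distinct threads $X_0,\dots,X_t$ and $Y_0,\dots,Y_t$ have the same duration. We have $X_0\pt_0Y_0$ by \ref{C1}, and so $X_i\pt_0Y_i$ for every $i\le t$ by \ref{C2} and induction. As $X_t$ and $Y_t$ are distinct terminal cells, this contradicts \ref{C4}.
\end{proof}

\begin{lemma}\label{tw}
Let $(G,S)$ be a legal marked graph with link graph $R$. Then $G-E(G[S])$ has tree-width at most $\max\{2,\mathrm{tw}(R)\}$. Moreover, if $M$ has only $N$ open times, then $\mathrm{tw}(R)\le N+2$.
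\end{lemma}

\begin{proof}
By \ref{A1}, each component of $G-S$ is a path or a cycle, and it is either the interior of a link or has at most one neighbour in $S$. Thus $G-E(G[S])$ is obtained from a subdivision of $R$ by adding paths and cycles, each sharing at most one vertex with it. This proves the first assertion.

By \ref{B1}, the $*$-links form a forest. By \ref{B2}, a cycle of $R$ with no $*$-link is a component of $R$, and a cycle with both kinds of links contains a whole thread. Hence, after deleting one vertex from each thread, every remaining cycle of $R$ is a component. The second assertion now follows from Lemma~\ref{threads}.
\end{proof}

We can now prove the first two parts of Theorem~\ref{core}.

\begin{proof}[Proof of Theorem~\ref{core}(i) and (ii)]
Given $G\in\C$, compute $S$ and $E_0$ as in Lemma~\ref{clean}.

Suppose first that $M$ has only $N$ open times. By \ref{A4}, the graph $G[S]$ has no semi-induced matching of size $9$. By Lemma~\ref{tw} applied to $(G-E_0,S)$, the graph $G-E(G[S])$ has tree-width at most $24\kappa+N+2$. So Lemma~\ref{width} proves (ii).

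Now let $M$ be arbitrary, and let $\Pi'\ne\Pi$ be one of the three problems. The inner vertices of the links of $(G-E_0,S)$ have degree exactly $2$ in $G$. Let $G^\circ$ be obtained from $G$ by replacing each of these links by a single edge joining its ends. By \ref{A2}, the new edges are distinct and were not edges of $G$. In particular, the vertices of $S$ keep their degrees. The size of every link is divisible by $p_{\Pi'}$, so repeated applications of Lemma~\ref{subd} give $\gamma_{\Pi'}(G)=\gamma_{\Pi'}(G^\circ)+d$, where $d$ is determined by the sizes of the links.

By \ref{A4}, the graph $G^\circ[S]$ has no semi-induced matching of size $9$. Every component of $G^\circ-E_0-S$ is a path or a cycle with at most one neighbour in $S$. Hence $G^\circ-E(G^\circ[S])$ has tree-width at most $24\kappa+2$, and Lemma~\ref{width} computes $\gamma_{\Pi'}(G^\circ)$ in polynomial time. This proves (i).
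\end{proof}

\section{The $\NP$-complete case}\label{hard}

\begin{proof}[Proof of Theorem~\ref{core}(iii)]
Let $t^*$ be such that every time $t\ge t^*$ is open. We reduce from \textsc{Vertex Cover} on subcubic graphs, which is $\NP$-complete \cite{GJS76}. Let $H$ be a subcubic graph with edges $e_1,\dots,e_m$, where $m\geq 1$, and put $t_i=2(t^*+i+1)$. These are distinct even open times, each at least $4$.

We first build a graph $R$ with labelled edges. Replace each edge $e_i$ of $H$ by a path consisting of an edge labelled $*$, then consecutive cells $X^i_0,\dots,X^i_{t_i}$, and then another edge labelled $*$. The cell $X^i_t$ is given type $\tau(t)$. Let $S=V(R)$. In the cell $X^i_t=x_0\cdots x_7$, we call $x_1$ a \emph{number vertex} of value $t$ and, for $j\in\{0,1,2\}$, we call $x_{3+j}$ a \emph{counter vertex} of value $c_j(t)$. A \emph{pointer} is a pair formed by a number vertex and a counter vertex of the same value, on the same path or on different paths. The pointers form a disjoint union of complete bipartite graphs, and no edge of $R$ joins a number vertex to a counter vertex.

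We now define $G$. Two vertices of $S$ are adjacent in $G$ unless they form a pointer or an edge of $R$. For each edge of $R$, we add a path between its ends whose inner vertices are new, and whose number of inner vertices is the size of the label of that edge. Running $M$ for $t_m$ steps, we can construct $G$ in polynomial time.

\smallskip
\emph{Claim 1. The marked graph $(G,S)$ is legal, and so $G\in\C$.}
\smallskip

Its link graph is $R$, and conditions \ref{A1}, \ref{A2} and \ref{B1}--\ref{B3} hold by construction. Since $R$ is subcubic, it is $4$-colourable, and the pointers form a bipartite graph. Hence the complement of $G[S]$ is $8$-colourable, which gives \ref{A3}.

Suppose that $a_1,b_1,\dots,a_9,b_9$ violate \ref{A4}. Each $a_i$ is non-adjacent to at least eight of the vertices $b_j$ and linked to at most three, so it forms a pointer with at least five of them. Thus any two of the $a_i$ form pointers with a common vertex. As the pointers form disjoint complete bipartite graphs, all the $a_i$ form pointers with exactly the same vertices. By symmetry, $b_1$ forms a pointer with some $a_i$, and hence with $a_1$. But then $a_1$ and $b_1$ are neither adjacent nor linked, a contradiction.

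The cells of $(G,S)$ are exactly the $X^i_t$. Such a cell is initial if and only if $t=0$, and terminal if and only if $t=t_i$. Moreover,
$$X^i_t\pt_jX^{i'}_{t'}\iff c_j(t)=t'.$$
Conditions \ref{C1}--\ref{C3} follow at once, and \ref{C4} holds because the $t_i$ are distinct. $\lozenge$

\smallskip
Let $G_1$ be obtained from $G$ by shortening each link to a single inner vertex. The size of every link of $G$ is congruent to $1$ modulo $p_\Pi$. By Lemma~\ref{subd}, we have $\gamma_\Pi(G)=\gamma_\Pi(G_1)+d$, where $d$ is determined by the sizes of the links.

\smallskip
\emph{Claim 2. $\gamma(G_1)=\gamma_{t2}(G_1)=\gamma_t(G_1)=\beta(R)$.}
\smallskip

A dominating set of $G_1$ contains an end or the inner vertex of every link. Replacing each inner vertex in it by an end of its link gives a vertex cover of $R$. So $\beta(R)\le\gamma(G_1)$.

Conversely, let $D$ be a vertex cover of $R$. Every inner vertex of a link has a neighbour in $D$. For each of the cells $X^1_0,\dots,X^1_4$, the set $D$ contains its vertex $x_6$ or its vertex $x_7$. This gives five vertices of $D$ that belong to no pointer. A vertex $s\in S$ is equal or linked to at most four of them, and so it is adjacent to one of them. Therefore $D$ is a total dominating set and $\gamma_t(G_1)\le\beta(R)$. $\lozenge$

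\smallskip
Finally, $R$ is obtained by subdividing each edge $e_i$ of $H$ with an even number, $7t_i+8$, of new vertices. Subdividing an edge with two new vertices increases the vertex cover number by exactly one \cite{Pol74}. Hence
$$\gamma_\Pi(G)=\beta(H)+d+\sum_{i=1}^m\frac{7t_i+8}{2},$$
which completes the reduction.
\end{proof}

\section{Non-dichotomy and undecidability}\label{nodich}

We now choose a machine that diagonalises over its own graph class. Let $\varphi_1,\varphi_2,\dots$ be a standard enumeration of the partial computable functions on the positive integers. We use Kleene's recursion theorem (see \cite{Rog67}): if $\psi(e,i)$ is partial computable, then there is an index $e$ with $\varphi_e(i)=\psi(e,i)$ for all $i$, and such an $e$ can be computed from a program for $\psi$.

Given $e$, consider a Turing machine that evaluates $\varphi_e(1),\varphi_e(2),\dots$ in turn and keeps the parity of the current argument in its finite control. By Minsky's construction \cite{Min67}, we can compute a two-counter machine $M_e$ that simulates each of its steps in finitely many steps, and keeps the simulated state in its own finite control. Declare a state of $M_e$ open if the recorded parity is odd, and closed otherwise. For a fixed $\Pi$, put
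$$L_e=\Pi[\Free(Z(M_e,\Pi))].$$
Whether a string belongs to $L_e$ can be decided from the string and $e$, by computing $Z(M_e,\Pi)$ and using brute force. This does not require running $M_e$. If $\varphi_e$ is not total, the machine remains forever at the first argument on which $\varphi_e$ is undefined. So Theorem~\ref{core} gives the following.

\begin{observation}\label{stuck}
Suppose that $i$ is the least argument on which $\varphi_e$ is undefined. If $i$ is odd, then $L_e$ is $\NP$-complete. If $i$ is even, then $L_e\in\PP$.
\end{observation}

Let $A_1,A_2,\dots$ be an effective list of Turing machines equipped with polynomial clocks such that every language in $\PP$ is decided by one of them. Let $\mathit{diff}(e,k)$ be the partial computable function that searches for a string on which $A_k$ disagrees with $L_e$. It is undefined exactly when $A_k$ decides $L_e$.

\begin{lemma}\label{diag}
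Assume $\PP\ne\NP$, and let $K_1,\dots,K_r$ be decidable languages outside $\PP$, where $r\geq1$. Then there is an $e$ such that $L_e\notin\PP$ and no $K_j$ has a polynomial-time Turing reduction to $L_e$.
\end{lemma}

\begin{proof}
List effectively all pairs $(B,K)$, where $B$ is an oracle machine with a polynomial clock and $K\in\{K_1,\dots,K_r\}$. Set $\psi(e,2k-1)=\mathit{diff}(e,k)$. To evaluate $\psi(e,2k)$, take the $k$-th pair $(B,K)$ and search for a string on which $B$ with oracle $L_e$ disagrees with $K$. By the recursion theorem, choose $e$ with $\varphi_e(i)=\psi(e,i)$ for all $i$.

Suppose that $\varphi_e$ is not total, and let $i$ be the least argument on which it is undefined. If $i=2k-1$, then $A_k$ decides $L_e$, while $L_e$ is $\NP$-complete by Observation~\ref{stuck}. This contradicts $\PP\ne\NP$. If $i=2k$, then some $K_j$ reduces to $L_e$, while $L_e\in\PP$ by Observation~\ref{stuck}. This contradicts $K_j\notin\PP$. Hence $\varphi_e$ is total. In other words, every search succeeds, which is the assertion of the lemma.
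\end{proof}

We can finally prove our main results.

\begin{proof}[Proof of Theorem~\ref{main}]
For each of the three problems $\Pi$, we choose a machine $M$ as follows. If $\Pi$ is to be in $\PP$, take a machine with no open state. If $\Pi$ is to be $\NP$-complete, take a machine with no closed state. If $\Pi$ is to be $\NP$-intermediate, take $M_e$, where $e$ is given by Lemma~\ref{diag} with $r=1$ and $K_1=\textsc{Sat}$. Let $\C_\Pi=\Free(Z(M,\Pi))$. By Theorem~\ref{core} and Lemma~\ref{diag}, the problem $\Pi$ has its assigned status on $\C_\Pi$, and the other two problems are in $\PP$ on $\C_\Pi$.

Let $\mathcal D$ be the union of the three classes $\C_\Pi$. It is hereditary. A graph outside $\mathcal D$ contains a forbidden graph for each of the three classes, and the union of their vertex sets induces a graph of bounded order outside $\mathcal D$. Hence $\mathcal D$ is finitely defined. Membership in each of the three classes can be tested in polynomial time, and $\Pi$ is in $\PP$ on the two classes other than $\C_\Pi$. Therefore $\Pi[\mathcal D]$ and $\Pi[\C_\Pi]$ are polynomial-time equivalent, for each $\Pi$.
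\end{proof}

For the last part of Theorem~\ref{second}, we recall the definitions. A hereditary class $\C$ is \emph{$\Pi$-tough} if $\Pi$ cannot be solved in polynomial time on the graphs of $\C$. A \emph{limit class} is the intersection of a decreasing sequence of $\Pi$-tough classes, and a \emph{boundary class} is a minimal limit class. A finitely defined class is $\Pi$-tough if and only if it contains a boundary class \cite{Ale03,ABKL07}.

\begin{proof}[Proof of Theorem~\ref{second}]
(a) Apply Lemma~\ref{diag} repeatedly, each time to \textsc{Sat} and all the languages obtained so far. No language in the resulting sequence reduces to a later one.

(b) The language $\Pi[\Free(Z)]$ is in $\PP$ if and only if there is a $k$ such that $A_k$ agrees with it on every string. This is a $\Sigma^0_2$ condition on $Z$. For hardness, we reduce from the set of indices $f$ such that $\varphi_f$ is not total, which is $\Sigma^0_2$-complete \cite{Rog67}. Given $f$, the recursion theorem lets us compute an $e$ such that, for all $k$,
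$$\varphi_e(2k-1)=\mathit{diff}(e,k)\qquad\text{and}\qquad\varphi_e(2k)=\varphi_f(k).$$
As in the proof of Lemma~\ref{diag}, the least argument on which $\varphi_e$ is undefined cannot be odd. If $\varphi_f$ is total, then $\varphi_e$ is therefore total, and so $L_e\notin\PP$. If $\varphi_f$ is not total, then $\varphi_e$ is first undefined at an even argument, and so $L_e\in\PP$. Thus $f\mapsto Z(M_e,\Pi)$ is the required reduction.

(c) Take a machine with no closed state. Carry out the construction of Section~\ref{classes} infinitely many times, using pairwise disjoint sets of sizes for the labels, and let $\C_1,\C_2,\dots$ be the resulting classes. Each is finitely defined and $\Pi$-tough, and so contains a boundary class.

Let $G\in\C_i\cap\C_j$ with $i\ne j$. Applying Lemma~\ref{clean} for the two classes gives the same set $S$ and two sets $E_0$ and $E_0'$ of bounded size. By \ref{A2}, the marked graph $(G-E_0-E_0',S)$ has no link, since the size of a link would belong to both sets of sizes. By Lemmas~\ref{tw} and~\ref{width}, the problem $\Pi$ is polynomial on $\C_i\cap\C_j$. This class is finitely defined, and so it contains no boundary class. Hence the boundary classes found in $\C_1,\C_2,\dots$ are pairwise distinct.
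\end{proof}

\section{Concluding remarks and open problems}

We showed that, unless $\PP=\NP$, the monogenic dichotomies for \DS, \SDS{} and \TDS{} do not extend to finitely defined classes, and that the status of any two of these problems on such a class says nothing about the third. Our sets of forbidden graphs are very large, and we made no attempt to reduce them. In particular, our results leave room for a complete classification when two graphs are forbidden.

\begin{question}
What is the least size of a set $Z$ such that \DS{} is $\NP$-intermediate on $\Free(Z)$, assuming $\PP\neq\NP$? Is it greater than two?
\end{question}

The computation is stored in the non-edges of $G[S]$. This space is not available in split graphs, where the dense part is a clique, or in graphs of bounded degree.

\begin{question}
Does \DS{} admit a dichotomy on finitely defined subclasses of split graphs?
\end{question}

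Finally, our hardness proof does not apply to \textsc{Connected Dominating Set}, for which we have no analogue of Lemma~\ref{subd}. It would be interesting to know whether it can be added to Theorem~\ref{main} as a fourth independent problem.

\end{document}
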